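\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{ThmGrowth}{Theorem~\ref{Thm:Growth}}
\newtheorem*{ThmNonMeas}{Theorem~\ref{Thm:NonMeasurable}}
\newtheorem*{ThmToggles}{Theorem~\ref{Thm:Toggles}}
\newtheorem*{CorLayered}{Corollary~\ref{Cor:Layered}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Counting veering triangulations}
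\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of transverse veering triangulations with $n$ tetrahedra grows super-exponentially: up to exponential factors it lies between $n^{n/8}$ and $n^{2n/5}$.
When the number of toggle tetrahedra is fixed we find the exact order of growth, and we show that almost none of the triangulations are layered.
\end{abstract}

\maketitle

\section{Introduction}

Agol~\cite{Agol} introduced \emph{veering triangulations} as canonical triangulations of drilled pseudo-Anosov mapping tori.
His examples are all \emph{layered}.
Hodgson, Rubinstein, Segerman, and Tillmann~\cite{HRST} found the first example that is not.
Giannopoulos, Schleimer, and Segerman~\cite{Census} then listed the $87047$ transverse veering triangulations with at most sixteen tetrahedra.

In the range of this census the count roughly doubles with each new tetrahedron.
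Nonetheless, Schleimer and Segerman have conjectured that the true growth is super-exponential.
They have also conjectured that the proportion of layered triangulations tends to zero.
(We recall these conjectures from their talks on the census; we do not have a printed reference.)

Let $v(n)$ be the number of transverse veering triangulations with $n$ tetrahedra, up to isomorphism.
Our main result proves the first conjecture and determines $\log v(n)$ up to a bounded factor.
Here and below $C$ is a universal constant, whose value may change from line to line.

\begin{ThmGrowth}
For all $n \geq 22$ we have
\[
C^{-n}\, n^{n/8} \leq v(n) \leq C^n\, n^{2n/5}.
\]
\end{ThmGrowth}

We call a veering triangulation \emph{measurable} if its two-skeleton carries a surface.
Every layered triangulation is measurable.
We give a local criterion (Proposition~\ref{Prop:Gallery}) that rules out all carried surfaces.
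Here is a consequence.

\begin{ThmNonMeas}
For all $n \geq 60$ there are at least $C^{-n} n^{3n/50}$ transverse veering triangulations with $n$ tetrahedra that are not measurable.
\end{ThmNonMeas}

Each veering tetrahedron is either a \emph{fan} or a \emph{toggle}; the number of toggles is positive and even.
When this number is fixed our bounds are sharp.

\begin{ThmToggles}
Suppose that $m \geq 1$ and $n \geq 2m^2$.
Set $K = (2m)^{Cm}$.
Then the number of transverse veering triangulations with exactly $2m$ toggles and at most $n$ tetrahedra lies between $K^{-1} n^{3m+1}$ and $K n^{3m+1}$.
At most $K n^{3m}$ of these are measurable.
\end{ThmToggles}

This proves the second conjecture for triangulations with few toggles.

\begin{CorLayered}
Suppose that $m(n) \geq 1$ and $m(n) = o(\log n / \log\log n)$.
Among the transverse veering triangulations with at most $n$ tetrahedra and at most $2m(n)$ toggles, the proportion that are layered tends to zero.
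\end{CorLayered}

\begin{remark}
We do not prove the second conjecture in general.
Nor do we close the gap between the exponents in Theorem~\ref{Thm:Growth}.
Remark~\ref{Rem:Braid} suggests that these two difficulties are related.
\end{remark}

In Section~\ref{Sec:Triangulations} we encode a veering triangulation by a few maps on its set of oriented edges.
In Section~\ref{Sec:Tori} we use the encoding to build triangulations from finite abelian groups.
We obtain the lower bound in Section~\ref{Sec:Pants}, by regluing along pairs of pants.
We obtain the upper bound in Section~\ref{Sec:Cusps}, by rebuilding a triangulation from its cusps and a small set of its edges.
Section~\ref{Sec:Galleries} contains the criterion for carried surfaces.
Finally, in Section~\ref{Sec:MidSurface} we prove Theorem~\ref{Thm:Toggles} by counting flat surfaces.

\subsection{Other work}

The fundamental group of a cusped hyperbolic three-manifold is large~\cite{CLR}.
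So the covers of any one veering triangulation already give a lower bound of the form $n^{\epsilon n}$, for some $\epsilon > 0$ and for $n$ in an arithmetic progression.
We are not aware of an earlier explicit exponent.
Nor are we aware of an upper bound better than $C^n n^n$, which counts all face pairings.

Chapuy and Perarnau~\cite{CP} find the super-exponential growth rate for coloured triangulations of closed three-manifolds.
As they do, we exploit the fact that vertex links have small genus.
The idea that identifications between neighbouring cells contribute only an exponential factor goes back to Durhuus and J\'onsson~\cite{DJ}.

Schleimer and Segerman~\cite{Surgery} use veering Dehn surgery to give infinite families of non-layered triangulations.
Regluing veering triangulations along carried surfaces is studied by Parlak~\cite{Parlak}.
The surface used in Section~\ref{Sec:MidSurface} is a closed-up version of the \emph{mid-surface} of Schleimer and Segerman~\cite[Section~5]{SS}.
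Counting such surfaces by their cylinders follows Zorich~\cite{Zorich}.

Futer, Taylor, and Worden~\cite{FTW} study random layered triangulations with a fixed fibre.
Barthelm\'e, Tsang, and Zung~\cite{BTZ} prove finiteness for veering triangulations of a fixed manifold.
In our setting both the fibre (if any) and the manifold vary.

\section{Triangulations, edges, and permutations}
\label{Sec:Triangulations}

\subsection{Veering triangulations}

Suppose that $\calV$ is a finite ideal triangulation of a connected oriented three-manifold.
Following Lackenby~\cite{Lackenby}, we call $\calV$ \emph{transverse taut} if it has the following structure.
Each model tetrahedron has two \emph{upper} and two \emph{lower} faces.
Every face pairing glues an upper face to a lower face.
The upper faces meet in the \emph{top edge} and the lower faces meet in the \emph{bottom edge}; these edges have angle $\pi$.
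The four \emph{equatorial} edges have angle zero.
Finally, the angles about each edge of $\calV$ sum to $2\pi$.

It follows that all vertex links are tori.
Also, each edge of $\calV$ is the top edge of exactly one tetrahedron and the bottom edge of exactly one tetrahedron.
These two tetrahedra divide the faces about the edge into two \emph{sides}.
Note that $n$ tetrahedra give $n$ edges.

We call $\calV$ \emph{veering} if its edges are coloured red and blue subject to the following.
\begin{itemize}
\item[$(*)$]
Viewed from above and read anticlockwise, every upper face of every tetrahedron shows the top edge, then a red edge, then a blue edge.
\end{itemize}
Thus the equatorial edges alternate in colour.
Viewed and read in the same way, every lower face shows the bottom edge, then a blue edge, then a red edge.

The \emph{colour} of a face is that of two of its three model edges; the third is its \emph{minority edge}.
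Comparing the two rules above, one of the majority edges is the bottom edge of the tetrahedron above the face.
The other is the top edge of the tetrahedron below.

A tetrahedron is a \emph{fan} if its top and bottom edges have the same colour.
Otherwise it is a \emph{toggle}.
There are as many red top edges as red bottom edges.
So exactly half of the toggles have red bottom edge.

From now on all veering triangulations are transverse.
Isomorphisms preserve the orientation and the notion of upwards.
(Other conventions change our counts by a factor of at most four.)

\begin{definition}
We call $\calV$ \emph{measurable} if there are non-negative integer weights on its faces, not all zero, so that the two sides of every edge have the same total weight.
\end{definition}

Given such weights, we take that many copies of each face and join them across the edges.
The result is a \emph{carried surface}.
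Any layer of a layered triangulation is a carried surface.
(The term ``measurable'' comes from~\cite{LMT}; note that we allow it to include the layered case.)

\subsection{Oriented edges}

Let $\Omega$ be the set of oriented edges of $\calV$.
We write $\bar e$ for the reverse of $e$.
Suppose that $e$ lies in $\Omega$.
We use the following notation.
\begin{itemize}
\item
$t(e) = t(\bar e)$ is the tetrahedron with bottom edge $e$.
\item
$a(e)$ is the equatorial edge of $t(e)$ that has the colour of $e$ and leaves the tail of $e$.
\item
$F(e)$ is the lower face of $t(e)$ spanned by $e$ and $a(e)$.
\item
$c(e)$ is the minority edge of $F(e)$, running from the head of $e$ to the head of $a(e)$.
\item
$u(e)$ is the top edge of $t(e)$, running from the head of $a(\bar e)$ to the head of $a(e)$.
\item
$G(e)$ is the upper face of $t(e)$ containing the model edge $a(e)$.
\end{itemize}
Both $F$ and $G$ are bijections from $\Omega$ to the set of faces.
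So we may define a permutation $\gamma$ of $\Omega$ by $G(e) = F(\gamma(e))$.

Note that $a(e)$ is the top edge of the tetrahedron below $F(e)$.
The two upper faces of a tetrahedron give, in this way, the two orientations of its top edge.
Thus $a$ is a colour-preserving permutation of $\Omega$.
We define
\[
b(e) = \overline{a(\bar e)}
\qquad \mbox{and} \qquad
T = \{ e \in \Omega \mid \mbox{$t(e)$ is a toggle} \}.
\]

\begin{lemma}
\label{Lem:Relations}
We have the following.
\begin{enumerate}
\item
\label{Itm:Bijection}
The map $\gamma$ is a permutation and $u(\bar e) = \overline{u(e)}$.
\item
\label{Itm:Fan}
If $e \notin T$ then $\gamma(e) = b(\bar e)$, $u(e) = ba(e)$, and $c\gamma(e) = c(\bar e)$.
\item
\label{Itm:Toggle}
If $e \in T$ then $\gamma(e) = \overline{c(\bar e)}$, $u(e) = a\gamma(e)$, and $c\gamma(e) = a(e)$.
\item
\label{Itm:Meets}
Every cycle of $b$ meets $T$.
\end{enumerate}
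\end{lemma}

\begin{proof}
Part~\eqref{Itm:Bijection} is immediate.
Let $p$ be the tail of $e$.
Let $r$ and $s$ be the heads of $a(e)$ and $a(\bar e)$.
The edges of $G(e)$ are $a(e) = pr$, $c(\bar e) = ps$, and $u(e) = sr$.
In any face $F(g)$ the majority edges $g$ and $a(g)$ point away from their common vertex.

If $t(e)$ is a fan then the majority edges of $G(e)$ meet at $r$.
So $\gamma(e) = rp$, $a\gamma(e) = rs$, and $c\gamma(e) = ps$.
This gives~\eqref{Itm:Fan}.
If $t(e)$ is a toggle then they meet at $s$.
So $\gamma(e) = sp$, $a\gamma(e) = sr$, and $c\gamma(e) = pr$.
This gives~\eqref{Itm:Toggle}.

Suppose that $g \notin T$.
By~\eqref{Itm:Fan}, the faces $F(g)$ and $G(\bar g) = F(b(g))$ of $t(g)$ meet along their common minority edge $c(g)$, with angle zero.
So a cycle of $b$ missing $T$ gives an edge with total angle zero.
This proves~\eqref{Itm:Meets}.
\end{proof}

\begin{remark}
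\label{Rem:Determined}
By~\eqref{Itm:Bijection} and~\eqref{Itm:Fan} we have $ab(e) = ba(e)$ and $cb(e) = c(e)$ for all $e \notin T$.
By~\eqref{Itm:Toggle}, the restriction $u|T$ determines $c|T$; also $c|T$ is injective.
Applying~\eqref{Itm:Meets}, we find that $\calV$ is determined by the coloured set $\Omega$, the reversal, the permutation $a$, the subset $T$, and the restriction $u|T$.
\end{remark}

We also need the converse of Lemma~\ref{Lem:Relations}.

\begin{lemma}
\label{Lem:Converse}
Suppose that $\Omega$ is a finite set with a free involution $e \mapsto \bar e$, an invariant red-blue colouring, and an invariant subset $T$.
Suppose that $a$ is a colour-preserving permutation, that $c$ is a colour-reversing map, and that $u$ is a map reversing colour exactly on $T$.
Define $b$ and $\gamma$ by the formulas above.
If~\eqref{Itm:Bijection}--\eqref{Itm:Meets} hold then this data comes from a (possibly disconnected) veering triangulation.
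\end{lemma}

\begin{proof}
For each pair $\{e, \bar e\}$ we take a model tetrahedron satisfying $(*)$.
We label its oriented edges by $e$, $a(e)$, $a(\bar e)$, $c(e)$, $c(\bar e)$, and $u(e)$, as above.
Parts~\eqref{Itm:Fan} and~\eqref{Itm:Toggle} say that $G(e)$ and $F(\gamma(e))$ carry the same oriented labels.
We glue these faces accordingly.
By $(*)$, and the matching rule for lower faces, the result is oriented.
Since oriented labels are preserved, no edge is glued to itself in reverse.

Each label appears on exactly one bottom edge.
The two orientations of the top edge of $t(e)$ are $a\gamma(e)$ and $a\gamma(\bar e)$.
As $a\gamma$ is a permutation, each label appears on exactly one top edge.
Walking around an edge of the quotient, we meet top and bottom edges equally often.
So its total angle is $2\pi$ or zero.
If it is zero then the edge is the minority edge of all faces about it.
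These faces then have the form $F(g), F(b(g)), \ldots$ and are separated by fans.
This contradicts~\eqref{Itm:Meets}.
\end{proof}

\subsection{Sides}

We define the \emph{forward side} of $e \in \Omega$ to be the side containing $F(e)$.
The other is the \emph{backward side}.
The next lemma restates, in our notation, part of the description of edges given by Futer and Gu\'eritaud~\cite{FG}.

\begin{lemma}
\label{Lem:Sides}
The highest face on the forward side of $e$ is $F(e)$ and the lowest is $F(a^{-1}(\bar e))$.
Any faces between these have the colour opposite to that of $e$.
There are such faces if and only if $b^{-1}(e)$ lies in $T$.
\end{lemma}

\begin{proof}
Suppose that $g$ is red.
Viewed from above, the face $F(g)$ lies to the left of each of $g$, $c(g)$, and $\overline{a(g)}$.
If $g$ is blue then it lies to the right of each.
Thus $F(e)$ and $F(a^{-1}(\bar e))$ lie on the same side of $e$.
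The former is a face of the tetrahedron above $e$ and the latter is a face of the tetrahedron below.
In any face between them $e$ is the minority edge.
The tetrahedron above the lowest face is $t(a^{-1}(\bar e)) = t(b^{-1}(e))$.
Its upper faces have the colour of $e$ exactly when it is a fan.
\end{proof}

\section{Marked tori}
\label{Sec:Tori}

All of our examples are built from the following pieces.

\begin{definition}
A \emph{marked torus} is a finite abelian group $A$, a pair of generators $\alpha$ and $\beta$, and a subset $M \subset A$ of \emph{marks}.
We require that $M$ meet every coset of $\langle\alpha\rangle$, and every coset of $\langle\beta\rangle$, exactly once.
\end{definition}

\begin{example}
\label{Exa:Tori}
Let $A_k$ be $(\ZZ/k)^2$, with its standard generators and with marks $(i,-i)$.
Let $D$ be $(\ZZ/5)^2$, with its standard generators and with marks $(i,i)$.
Let $L_N$ be $\ZZ/N$, with $\alpha = 1$, with $\beta = -1$, and with a single mark at zero.
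\end{example}

Suppose that we have a finite collection of marked tori, each coloured red or blue.
Let $\Omega$ contain two copies $x^+$ and $x^-$ of each of their elements; reversal swaps these.
Let $T$ consist of the copies of the marks.
We define
\[
a(x^+) = (x+\alpha)^+ \qquad \mbox{and} \qquad a(x^-) = (x+\beta)^-.
\]
So $b$ is given by the same formulas with $\alpha$ and $\beta$ swapped, and $a$ commutes with $b$.
For $g \in \Omega$, let $g^*$ be the unique element of $T$ in the $b$--cycle of $g$.
A \emph{pairing} is a colour-reversing involution $e \mapsto e'$ of $T$ that commutes with reversal.

\begin{proposition}
\label{Prop:Tori}
Every pairing gives a (possibly disconnected) veering triangulation with
\[
c(g) = a\big((g^*)'\big)
\qquad \mbox{and} \qquad
u(e) =
\begin{cases}
ab(e), & e \notin T, \\
ab(e'), & e \in T.
\end{cases}
\]
It has one tetrahedron for each element, and one toggle for each mark, of each torus.
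It is connected if the pairing joins the tori into a connected graph.
The tetrahedron below $F(b(z))$ is $t(z)$ if $z \notin T$, and is $t(z')$ if $z \in T$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{Lem:Converse}.
Reversal swaps $a$ and $b$, so it commutes with $u$.
For $e \notin T$ we have $\gamma(e) = b(\bar e)$.
For $e \in T$ we have $\gamma(e) = \overline{a(\bar e')} = b(e')$.
Thus $\gamma$ is a permutation, and we also obtain the final claim.
Since $c$ is constant on $b$--cycles, part~\eqref{Itm:Fan} holds.
For $e \in T$ we have $a\gamma(e) = ab(e') = u(e)$ and $c\gamma(e) = c(e') = a(e)$.
This is part~\eqref{Itm:Toggle}.
Part~\eqref{Itm:Meets} holds by the definition of a marked torus.
Finally, $e$, $a(e)$, and $c(e)$ are edges of a common tetrahedron; the claim about connectivity follows.
\end{proof}

Note that the triangulation remembers the pairing, because $e' = (ab)^{-1}u(e)$.

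\section{Pairs of pants}
\label{Sec:Pants}

\begin{definition}
Suppose that $e \in \Omega$ satisfies $a^2(e) = e$ and $ca(e) = \overline{c(e)}$.
Suppose also that $e$ and $a(e)$ are distinct as unoriented edges.
Then we call $F(e) \cup F(a(e))$ the \emph{pair of pants} based at $e$.
\end{definition}

A pair of pants has three edges.
By the proof of Lemma~\ref{Lem:Sides}, its two faces lie on opposite sides of each of these.
Thus it cuts the ring of tetrahedra about each of its edges into an upper and a lower half, each of angle $\pi$.

We now build two triangulations containing pairs of pants.
We write $(i,j)$ for elements of a red copy of $A_2$.
We write $[i,j]$ for elements of a blue copy of $A_k$, where $k$ is two or three.
We pair
\[
(0,0)^+ \leftrightarrow [0,0]^+
\qquad \mbox{and} \qquad
(1,1)^+ \leftrightarrow [1,-1]^-.
\]
When $k = 2$ this gives a triangulation $\calV_0$ with eight tetrahedra.
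When $k = 3$ we pair the remaining blue mark with the mark of a red copy of $L_N$.
This gives a triangulation $\calW_N$ with $13 + N$ tetrahedra.

\begin{lemma}
\label{Lem:Pants}
Each of $\calV_0$ and $\calW_N$ has a red pair of pants, based at $(0,1)^+$.
Also, $\calV_0$ has a blue pair of pants, based at $[0,1]^+$.
The two pairs of pants in $\calV_0$ share no edge, and $\calV_0$ stays connected when cut along both.
\end{lemma}

\begin{proof}
The permutation $a$ swaps $(0,1)^+$ and $(1,1)^+$.
By Proposition~\ref{Prop:Tori} we have
\[
c\big((0,1)^+\big) = a\big([0,0]^+\big) = [1,0]^+,
\qquad
c\big((1,1)^+\big) = a\big([1,-1]^-\big) = [1,0]^-.
\]
This gives the red pair of pants.
Its edges are $(0,1)$, $(1,1)$, and $[1,0]$.

In $\calV_0$ the pairing is symmetric in the two colours.
So there is a blue pair of pants, with edges $[0,1]$, $[1,1]$, and $(1,0)$.
These differ from the previous three.

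The faces $F((1,1)^-)$, $F((0,0)^+)$, $F((0,0)^-)$, and $F((1,0)^+)$ are not cut.
By Proposition~\ref{Prop:Tori} they join, in order, the tetrahedra
\[
t(1,1), \quad t(0,1), \quad t(0,0), \quad t(1,0), \quad t[1,1].
\]
The corresponding blue faces join the four tetrahedra with blue bottom edge.
So the result of cutting is connected.
\end{proof}

\begin{proposition}
\label{Prop:Lower}
For all $n \geq 22$ we have $v(n) \geq C^{-n} n^{n/8}$.
\end{proposition}

\begin{proof}
Write $n = 8d + 13 + N$ with $d \geq 1$ and $1 \leq N \leq 8$.
Take $d$ copies of $\calV_0$ and one copy of $\calW_N$.
Cut these along all of the pairs of pants given by Lemma~\ref{Lem:Pants}.
Each cut leaves an upper and a lower copy of its pair of pants.

We arrange the $d+1$ triangulations in a cycle.
We glue the upper red pair of pants of each to the lower red pair of pants of the next.
Next, fix a permutation $\sigma$ of the copies of $\calV_0$.
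We glue the upper blue pair of pants of the $i^{\rm th}$ copy to the lower blue pair of pants of the $\sigma(i)^{\rm th}$.
In all cases we match $F(e)$ to $F(e)$ and $F(a(e))$ to $F(a(e))$, where $e$ is the base.

The gluings preserve the colours and the orientations of edges.
Each edge that was cut is now surrounded by one upper half-ring and one lower half-ring; so it has angle $2\pi$.
Thus the result $\calV_\sigma$ is a veering triangulation with $n$ tetrahedra.

By Lemma~\ref{Lem:Pants}, the face pairings that do not depend on $\sigma$ already connect all of the tetrahedra.
Fix a triangulation $\calV$.
An isomorphism from some $\calV_\sigma$ to $\calV$ is therefore determined, on all model tetrahedra, by its restriction to a chosen one.
This in turn determines $\sigma$.
There are at most $2n$ such restrictions.
Thus $v(n) \geq d!/2n$, and the bound follows from Stirling's formula.
\end{proof}

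\begin{remark}
\label{Rem:Braid}
When eight divides $n$ the same exponent is attained by layered triangulations.
The four-punctured sphere bundle given by the braid $\sigma_1^2\sigma_2^{-2}$ has a layered veering triangulation with eight tetrahedra; see~\cite[Section~5]{Agol} and the appendix to~\cite{Gueritaud}.
Filling the axis and the middle strand leaves the complement of the two-component unlink.
So the fundamental group surjects onto a free group of rank two, and has at least $d!$ subgroups of index $d$.
A triangulation with $8d$ tetrahedra arises from at most $16d$ of these.
Thus our best lower bound for $v(n)$ does not separate the layered triangulations from the rest.
\end{remark}

\section{Cusps and seeds}
\label{Sec:Cusps}

Suppose that $\calV$ is a veering triangulation with $n$ tetrahedra.
We show that it can be rebuilt from its vertex links, a linear number of bits, and a small set of edges.

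\subsection{Seeds}

\begin{definition}
We call $e \in \Omega$ \emph{conical} if $a(e) = e$.
An unoriented edge is \emph{free} if either
\begin{itemize}
\item
it has an orientation $e$ with $a(e) = \bar e$, or
\item
it is the edge $c(e)$ for some conical $e$.
\end{itemize}
A set of edges is \emph{closed} if, whenever it contains two of the three model edges of a face, it also contains the third.
\end{definition}

\begin{lemma}
\label{Lem:Seeds}
There is a set of at most $2n/5 + 2$ edges, called \emph{seeds}, with the following property.
Any closed set containing the seeds and the free edges contains all edges.
\end{lemma}

\begin{proof}
We give each free edge weight zero.
We give each remaining edge weight $3/2$ if it has a conical orientation, and weight one if it does not.
By Lemma~\ref{Lem:Relations}\eqref{Itm:Meets}, every conical $e$ lies in $T$.
By Remark~\ref{Rem:Determined}, the map $c$ is injective on $T$.
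So there are at most twice as many conical elements of $\Omega$ as there are free edges.
Thus the total weight is at most $n$.

We begin with two seeds lying in a common face.
At each stage, let $E$ be the smallest closed set containing the free edges and the seeds chosen so far.
Suppose that some edge is not in $E$.
Since $\calV$ is connected, there is a tetrahedron $t$ having a face with all edges in $E$ and also having an edge not in $E$.
Let $p$ be the vertex of $t$ opposite that face.
Since $E$ is closed, none of the three edges of $t$ at $p$ lie in $E$; in particular none are free.
We make one of them a new seed.
This adds all three to $E$.

If the three edges are distinct in $\calV$ then the weight of $E$ increases by at least three.
Suppose instead that two of them coincide.
These are then the majority edges of the face they span.
So, orienting them away from $p$, they are $e$ and $a(e)$ for some $e \in \Omega$.
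As $e$ is not free, it is conical.
Both colours appear at every vertex of $t$, so the third edge is distinct from $e$.
Thus the weight of $E$ increases by at least $3/2 + 1$.

We deduce that the process stops after at most $2n/5$ steps.
\end{proof}

\subsection{Rebuilding the triangulation}

\begin{theorem}
\label{Thm:Growth}
For all $n \geq 22$ we have
\[
C^{-n}\, n^{n/8} \leq v(n) \leq C^n\, n^{2n/5}.
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{Prop:Lower}.

Let $\Lambda$ be the union of the vertex links of $\calV$.
This is a disjoint union of oriented triangulated tori, with $4n$ triangles.
Its edges are the corners of the faces of $\calV$.
We identify its vertices with $\Omega$, by sending each oriented edge to its tail end.
In each triangle of $\Lambda$ we record which corner has angle $\pi$, and whether that corner comes from a top or a bottom edge.
There are at most $C^k$ rooted maps on the torus with $k$ edges~\cite{BC}.
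So there are at most $C^n$ possibilities for $\Lambda$, with its decoration, up to isomorphism.
We fix a representative of each.

Suppose that we know $\Lambda$ and, for some vertex $e$, we know the vertex $\bar e$.
The corners about $e$ and those about $\bar e$ come from the same ring of tetrahedra.
The decoration and the orientation tell us how to match them.
This has two consequences.
First, $\Lambda$ and the reversal determine $\calV$.
Second, if we know the reversal on two edges of a face then we can locate all three corners of that face in $\Lambda$.
So we know the reversal on its third edge.
Thus, by Lemma~\ref{Lem:Seeds}, it suffices to record the reversal on the free edges and on the seeds.

If $a(e) = \bar e$ then an edge of $\Lambda$ joins $e$ to $\bar e$; we flag that edge.
If $e$ is conical then two of the corners of $F(e)$ join the vertex $\bar e$ to the two ends of $c(e)$.
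We flag those two half-edges at $\bar e$.
The flags determine the reversal on all free edges, and there are at most $C^n$ ways to place them.

Finally, we choose one end of each seed; there are at most $2^{2n}$ possibilities for the resulting set of vertices.
For each of these vertices there are at most $2n$ possibilities for its reverse.
Thus $v(n) \leq C^n (2n)^{2n/5 + 2}$, as desired.
\end{proof}

\section{Galleries}
\label{Sec:Galleries}

\begin{definition}
A \emph{gallery} of length $\lambda$ is an element $x \in T$ and a word $w$, of length $\lambda$ in the letters $a$ and $b^{-1}$, so that $b^{-1} w a(x)$ lies in $T$.
We call the gallery \emph{short} if $\lambda \leq 2$.
\end{definition}

\begin{proposition}
\label{Prop:Gallery}
Every measurable veering triangulation has a short gallery.
\end{proposition}

\begin{proof}
Suppose that $S$ is a carried surface, with $N_R$ red and $N_B$ blue triangles.
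We form a graph with a node for each red edge of $S$ and an arc for each red triangle of $S$.
Its components are cycles and paths; we allow paths of length zero.
Each blue triangle has exactly one red edge, and so accounts for exactly one end of one path.
Thus there are $N_B/2$ paths.

Suppose that $e_0, \ldots, e_\lambda$ are the edges of $\calV$ visited by one of these paths.
We orient $e_0$ so that the initial blue triangle is on its backward side.
Applying Lemma~\ref{Lem:Sides} to $\bar e_0$, we find that $x = a^{-1}(e_0)$ lies in $T$.
Suppose that $i < \lambda$ and that the path arrives at $e_i$ on its backward side.
Then it leaves through $F(e_i)$ or through $F(a^{-1}(\bar e_i))$.
Accordingly we take $e_{i+1}$ to be $a(e_i)$ or $b^{-1}(e_i)$.
In either case, by Lemma~\ref{Lem:Sides}, the path arrives on the backward side of $e_{i+1}$.
Finally, there is a blue triangle on the forward side of $e_\lambda$.
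So $b^{-1}(e_\lambda)$ lies in $T$.
Thus the path gives a gallery of length $\lambda$.

Suppose that there is no short gallery.
Then every path uses at least three red triangles, so $N_R \geq 3N_B/2$.
Swapping colours gives $N_B \geq 3N_R/2$.
Thus $S$ is empty, a contradiction.
\end{proof}

\begin{theorem}
\label{Thm:NonMeasurable}
For all $n \geq 60$ there are at least $C^{-n} n^{3n/50}$ transverse veering triangulations with $n$ tetrahedra that are not measurable.
\end{theorem}

\begin{proof}
In a marked torus, a short gallery gives two marks (possibly equal) that differ by $i\alpha - j\beta$ or by $i\beta - j\alpha$.
Here $i$ and $j$ are positive and $i + j \leq 4$.
This does not happen in the torus $D$ of Example~\ref{Exa:Tori}.
Nor does it happen in $L_N$ when $N \geq 5$.

Write $n = 50d + 5 + N$ with $d \geq 1$ and $5 \leq N \leq 54$.
We line up a red copy of $L_N$, then $2d$ copies of $D$, and then a blue copy of $L_5$, with colours alternating.
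We join each torus to the next by pairing one mark from each.
This leaves $3d$ red and $3d$ blue marks.
We match these in any of the $(3d)!$ possible ways, always pairing $x^+$ with $y^+$.
By Proposition~\ref{Prop:Tori} each choice gives a connected veering triangulation with $n$ tetrahedra.
By Proposition~\ref{Prop:Gallery} none of these are measurable.

The reversal, the permutation $a$, and the fixed part of the pairing together act transitively on $\Omega$.
So an isomorphism to a given triangulation is determined by the image of a single oriented edge.
It then determines the rest of the pairing.
Thus we have at least $(3d)!/2n$ isomorphism classes.
\end{proof}

\section{The mid-surface}
\label{Sec:MidSurface}

Suppose that $\calV$ is a veering triangulation with $2m$ toggles and at most $n$ tetrahedra.

\subsection{Bands and cylinders}

We build a flat surface $\calS$ from equilateral triangles of side length one.
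It has one vertex for each unoriented edge of $\calV$; we denote this by either orientation of the edge.
For each vertex $e$ we take two triangles, each with apex $e$ and with a horizontal base.
\begin{itemize}
\item
The first has its base above $e$, running from $b(e)$ to $a(e)$.
It belongs to the tetrahedron with bottom edge $e$.
\item
The second has its base below $e$, running from $a^{-1}(e)$ to $b^{-1}(e)$.
It belongs to the tetrahedron with top edge $e$.
\end{itemize}
Each face $F(e)$ gives a slanted edge, from $e$ to $a(e)$, in one triangle of each kind.
Gluing along the slanted edges produces a collection of annuli, which we call \emph{bands}.
These are the mid-bands of the shearing regions of~\cite{SS}.

Each vertex $e$ appears once in the top of a band and once in the bottom of a band.
In both places there is a half-base leaving $e$ towards its forward side; it lies next to $F(a^{-1}(\bar e))$ or $F(e)$, respectively.
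We glue these two half-bases, for every $e \in \Omega$.
By Lemma~\ref{Lem:Sides} this identifies the two bases belonging to any fan.
The result $\calS$ is closed.
It is flat except, possibly, at the midpoints of the bases belonging to toggles.
We call these points \emph{marks}.

An orientation of an edge of $\calV$ gives a horizontal \emph{forward} direction at the corresponding vertex.
The maps $a$ and $b^{-1}$ move up and down a slanted edge, respectively.
By Lemma~\ref{Lem:Sides} both move forward by one half, and both carry the forward direction along.
So the components of $\calS$ correspond to the orbits in $\Omega$ of $a$ and the reversal.
Each component is red or blue.
By Lemma~\ref{Lem:Relations}\eqref{Itm:Meets} each contains a mark.

\begin{lemma}
\label{Lem:Components}
The surface $\calS$ has at most $m+1$ components.
\end{lemma}

\begin{proof}
We form a graph with a node for each component.
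For each toggle we add an arc, joining the components of its bottom and top edges.
Suppose that $g \in \Omega$.
Let $h$ be the first element of $T$ among $g, b(g), \ldots$.
Then $c(g) = c(h)$, and this lies in the component of $u(h)$ by Lemma~\ref{Lem:Relations}\eqref{Itm:Toggle}.
Thus the edges of any tetrahedron lie in two adjacent components.
Since $\calV$ is connected, so is the graph.

Now suppose that $e \in T$ is blue.
Take $g = \gamma(e)$ and take $h$ as above.
Then $h$ is red and lies in the component of $u(e) = a(g)$.
Also $c(h) = c(g) = a(e)$, so $u(h)$ lies in the component of $e$.
Thus $t(e)$ and $t(h)$ give parallel arcs.
So the $m$ toggles with red bottom edge suffice to connect the graph.
\end{proof}

The marks cut the horizontal leaves that contain them into \emph{runs}.
Each run has integer length and lies once in the top, and once in the bottom, of a band.
There are $m$ runs of each colour, since the tops of the bands of that colour contain $m$ bases belonging to toggles.
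So there are $2m$ runs in all.

Cutting $\calS$ along the runs gives a collection of \emph{cylinders}.
Each is a stack of bands; its \emph{height} is the number of these.
We choose a horizontal direction in each cylinder and a reference mark on each of its two boundaries.
The \emph{twist} of a cylinder of circumference $w$ is the horizontal offset between its reference marks, taken in $[0,w)$.

\begin{definition}
The \emph{diagram} of $\calV$ records the following.
\begin{itemize}
\item
The cylinders, their colours, and their reference marks.
\item
The cyclic order of the runs along each boundary, and the directions in which they are glued.
\item
For each toggle, the positions of its two marks in these cyclic orders, and the directions in which $u$ matches its two bases. \qedhere
\end{itemize}
\end{definition}

There are at most $(2m)^{Cm}$ diagrams.
By Remark~\ref{Rem:Determined}, the triangulation $\calV$ is determined by its diagram and its \emph{parameters}: the lengths of the runs and the heights and twists of the cylinders.

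\subsection{Counting parameters}

\begin{theorem}
\label{Thm:Toggles}
Suppose that $m \geq 1$ and $n \geq 2m^2$.
Set $K = (2m)^{Cm}$.
Then the number of transverse veering triangulations with exactly $2m$ toggles and at most $n$ tetrahedra lies between $K^{-1} n^{3m+1}$ and $K n^{3m+1}$.
At most $K n^{3m}$ of these are measurable.
\end{theorem}

\begin{proof}
\emph{The upper bound.}
Fix a diagram with $h$ cylinders and $k$ components.
The top and bottom of each cylinder have the same length.
So the lengths of the runs form a circulation on a directed graph with $h$ nodes, $2m$ arcs, and $k$ components.
The space $P$ of circulations has dimension $2m - h + k$.
All lengths lie between one and $n$.
So there are at most $n^{2m-h+k}$ choices for them.

A cylinder of circumference $w$ has height at most $n/w$.
Given the height, there are $w$ possible twists.
So each cylinder contributes at most $n$ further choices.
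In total we have at most $n^{2m+k}$ choices of parameters.
By Lemma~\ref{Lem:Components} this is at most $n^{3m+1}$.

\medskip
\emph{Measurable triangulations.}
Suppose that $\calV$ is measurable.
Proposition~\ref{Prop:Gallery} gives a gallery $(x, w)$ of length $\lambda \leq 2$.
This gives a path in $\calS$ as follows.
We start at the mark above $x$ and follow a half-base to $a(x)$.
We then follow $\lambda$ slanted edges to $wa(x)$.
Finally, we follow a half-base to the mark above $b^{-1}wa(x)$.
The path always moves forward, so its horizontal displacement is $1 + \lambda/2$.

If the middle vertex of the path (when $\lambda = 2$) lies on a run, we insert a detour along that run to a mark and back.
The path is now a concatenation of at most two paths, each joining two marks within a single cylinder.
Consider one of these, in a cylinder of circumference $w'$.
Its displacement is at most $3w'$ in absolute value.
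If it returns to the boundary where it began then its displacement is an integer combination of lengths of runs.
If not, then the cylinder has height at most two, and we must also add or subtract the twist.
In either case the coefficients are universally bounded.

Thus the parameters satisfy an equation
\[
f = 1 + \lambda/2.
\]
Here $f$ is a homogeneous linear form, with bounded integer coefficients, in the lengths of the runs and the twists of cylinders of height at most two.
For a fixed diagram there are at most $C^m$ such equations.
Fix one.

Suppose that some twist appears in $f$.
Then, given all other parameters, there are at most two choices for the height and twist of that cylinder.
Suppose instead that no twist appears.
Since the right-hand side is non-zero, the equation cuts out a proper (possibly empty) affine subspace of $P$.
In both cases we save a factor of $n/2$ in the count above.
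Summing over equations and diagrams gives at most $Kn^{3m}$ measurable triangulations.

\medskip
\emph{The lower bound.}
Suppose that $k$ and $N$ are positive integers and that $q$ is a unit modulo $N$.
Let $\Gamma \subset \ZZ^2$ be the kernel of the map $(i,j) \mapsto i + qj$ to $\ZZ/N$.
Let $A = \ZZ^2/k\Gamma$, with its standard generators $\alpha$ and $\beta$.
The group $A$ has order $k^2N$ and surjects onto $(\ZZ/k)^2$.
Both $\alpha$ and $\beta$ have order $kN$.
So the cosets of $\langle\alpha\rangle$ and of $\langle\beta\rangle$ are the preimages of the rows and the columns of $(\ZZ/k)^2$.
We choose one mark above each point $(i,i)$, taking zero above $(0,0)$.
This gives $\varphi(N) N^{k-1}$ marked tori, where $\varphi$ is Euler's function.

Set $X = \lfloor n/2m^2 \rfloor$.
We take one blue torus of this form with $k = m$, and $m$ red tori of this form with $k = 1$.
For each of them we require $N \leq X$.
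We pair the blue mark above $(i,i)$ with the mark of the $i^{\rm th}$ red torus, matching signs.
Proposition~\ref{Prop:Tori} gives a connected veering triangulation with $2m$ toggles and at most $n$ tetrahedra.
The number of choices is
\[
\Bigg( \sum_{N \leq X} \varphi(N) N^{m-1} \Bigg)
\Bigg( \sum_{N \leq X} \varphi(N) \Bigg)^{m}
\geq C^{-m} X^{3m+1}.
\]
Here we use that $\sum_{N \leq X} \varphi(N)$ is comparable to $X^2$.

All of the choices can be recovered from the triangulation together with the blue oriented edge $0^+$.
This is one of the $4m$ elements of $T$.
So we have at least $C^{-m}X^{3m+1}/4m \geq K^{-1}n^{3m+1}$ isomorphism classes.
\end{proof}

\begin{corollary}
\label{Cor:Layered}
Suppose that $m(n) \geq 1$ and $m(n) = o(\log n / \log\log n)$.
Among the transverse veering triangulations with at most $n$ tetrahedra and at most $2m(n)$ toggles, the proportion that are layered tends to zero.
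\end{corollary}

\begin{proof}
Suppose that $m \leq m(n)$.
By Theorem~\ref{Thm:Toggles}, among those with exactly $2m$ toggles the proportion that are measurable is at most $K^2/n$.
By hypothesis $K^2 = n^{o(1)}$, uniformly in $m$.
\end{proof}

\subsection{A final question}

The triangulations of Proposition~\ref{Prop:Lower} have about $n/2$ toggles.
So they lie far outside of the range of Corollary~\ref{Cor:Layered}.
It seems that settling the second conjecture will require understanding the triangulations that dominate the count.

\begin{question}
Does $\log v(n)/(n \log n)$ converge?
If so, is the limit $1/8$?
\end{question}

\end{document}
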